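\documentclass[a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\rmd}{\mathrm d}
\newcommand{\supp}{\operatorname{supp}}

\title[Wiener-Type Theorems via Log-Convexity]
{Wiener-Type Theorems for the Laplace Transform.\\ A Short Proof by Log-Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
Hinrichs and Polzer showed that the mass of a probability measure at the
bottom of its support is a limit of quotients of its Laplace transform, and
also of their time averages. We prove this in a few lines, by evaluating a
monotone double limit as an iterated one. The same monotonicity gives a short
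proof of their second order formula and removes its integrability assumption,
which answers a question they left open.
\end{abstract}

\maketitle

\section{Introduction}

Wiener's theorem \cite{Wiener} detects the atoms of a measure $\mu$ on $\R$
through long time averages of its Fourier transform. In ground state problems,
$\mu$ is a spectral measure of a Hamiltonian, and only the atom at
$E=\inf\supp\mu$ matters. The accessible quantity is then the Laplace transform
$Z_t$ of $\mu$, typically given by a path integral, while $E$ is unknown. One
therefore works with quotients in which the exponential rate of $Z_t$ cancels.
The use of $Z_t^2/Z_{2t}$ for this purpose goes back at least to L\H{o}rinczi,
Minlos and Spohn \cite[Lemma~4.2]{LMS}, who cut the spectral integral slightly
above $E$ and apply the Cauchy--Schwarz inequality. See \cite{LHB} for a
textbook account and \cite{BHKP} for a recent application.

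Hinrichs and Polzer \cite[Thm.~2.1]{HP} proved that $Z_sZ_{t-s}/Z_t$ converges
to $\mu(\{E\})$, both for $s=\kappa t$ with any $\kappa\in(0,1)$ and after
averaging over $s\in[0,t]$. Their proof, the only one of the full statement
known to us, treats the cases $\mu(\{E\})>0$ and $\mu(\{E\})=0$ separately. It
writes the time average as an integral against $\mu\otimes\mu$, which in the
second case is split into three regions, each with its own estimate. A
monotonicity property derived from the FKG inequality then leads from the
average back to $s=\kappa t$. By expanding the convolution of $Z$ with itself,
they also obtain a formula for $\int_{(E,\infty)}(x-E)^{-1}\mu(\rmd x)$, valid
if $\mu(\{E\})>0$ and the integral is finite \cite[Thm.~2.3]{HP}. They leave
open whether finiteness has to be assumed.

Our proof lets the two times in $Z_sZ_u/Z_{s+u}$ vary independently. Since
$\log Z$ is convex, the quotient decreases in each of them. We may thus send
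them to infinity one after the other, and both of these limits are immediate.
No case distinction, differentiation or estimate of a double integral is
needed, and the case $\kappa=\frac12$ is not used as an input. In
Section~\ref{sec:main} we prove both theorems from this monotonicity, the
second one without the finiteness assumption. Section~\ref{sec:rankone} records
the consequence for rank-one perturbations.

\section{Wiener-Type Theorems}\label{sec:main}

Fix a Borel probability measure $\mu$ on $\R$ with
$E\coloneqq\inf\supp\mu>-\infty$. For $s,t,u\ge0$, set
\[
  \rho\coloneqq\mu(\{E\}),\qquad
  Z_t\coloneqq\int_{[E,\infty)}e^{-tx}\,\mu(\rmd x),\qquad
  Q(s,u)\coloneqq\frac{Z_sZ_u}{Z_{s+u}}.
\]
The words increasing and decreasing are meant in the weak sense. We will use
three standard facts:
\begin{equation}\label{eq:facts}
  \log Z\text{ is convex},\qquad
  \lim_{t\to\infty}\frac1t\log Z_t=-E,\qquad
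  e^{Et}Z_t\downarrow\rho\quad\text{as }t\to\infty.
\end{equation}
The first is H\"older's inequality
$Z_{\theta s+(1-\theta)u}\le Z_s^{\theta}Z_u^{1-\theta}$, $\theta\in(0,1)$. The
second holds because
$0<\mu([E,E+\varepsilon])\,e^{-\varepsilon t}\le e^{Et}Z_t\le1$ for every
$\varepsilon>0$. The third follows by dominated convergence.

The following statement contains \cite[Thm.~2.1]{HP}.

\begin{thm}\label{thm:first}
The function $Q$ is decreasing in each variable, and $Q(s,u)\to\rho$ as
$\min(s,u)\to\infty$. Consequently, for every $\kappa\in(0,1)$,
\begin{equation}\label{eq:first}
  \mu(\{E\})
  =\lim_{t\to\infty}\frac{Z_{\kappa t}Z_{(1-\kappa)t}}{Z_t}
  =\lim_{t\to\infty}\frac1t\int_0^t\frac{Z_sZ_{t-s}}{Z_t}\,\rmd s,
\end{equation}
and both limits are decreasing.
\end{thm}

\begin{rem}
The monotonicity of $Q$ is not new. It is a standard property of log-convex
functions, and it appears in \cite[Prop.~2.4]{HP}, along with the monotonicity
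of the time average, as a consequence of the FKG inequality. Our observation is
that, combined with the symmetry of $Q$, it already yields \eqref{eq:first}.
\end{rem}

To state the second order formula, we abbreviate
\[
  M_t\coloneqq\int_0^t\frac{Z_sZ_{t-s}}{Z_t}\,\rmd s,\qquad
  V_t\coloneqq2\int_0^t\rmd s\int_0^s\rmd r\,
     \frac{Z_{t-s}Z_{s-r}Z_r}{Z_t}-M_t^2,\qquad
  \mathcal I\coloneqq\int_{(E,\infty)}\frac{\mu(\rmd x)}{x-E}.
\]

\begin{thm}\label{thm:second}
If $\rho>0$, then
\begin{equation}\label{eq:second}
  \lim_{t\to\infty}\frac{V_t}{2M_t}=\mathcal I\qquad\text{in }[0,\infty].
\end{equation}
\end{thm}

For $\mathcal I<\infty$ this is \cite[Thm.~2.3]{HP}. The case
$\mathcal I=\infty$ settles the question raised directly after that theorem.
The assumption $\rho>0$ cannot be dropped, see Example~\ref{ex:atom}.

\subsection{Proof of Theorem~\ref{thm:first}}

We compute the limit in one variable first.

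\begin{proof}[Proof of Theorem~\ref{thm:first}]
Fix $s\ge0$. By convexity, the increment $\log Z_{u+s}-\log Z_u$ is increasing
in $u$, so it has a limit as $u\to\infty$. This limit is $-Es$, because the
mean of the increments at $u=0,s,\ldots,(n-1)s$ is $\frac1n\log Z_{ns}$, which
tends to $-Es$ by \eqref{eq:facts}. In other words,
\[
  Q(s,u)\downarrow e^{Es}Z_s\qquad\text{as }u\to\infty.
\]
Being symmetric, $Q$ is decreasing in $s$ as well. It therefore converges to
its infimum:
\[
  \lim_{\min(s,u)\to\infty}Q(s,u)
  =\inf_{s\ge0}\,\inf_{u\ge0}Q(s,u)
  =\inf_{s\ge0}e^{Es}Z_s=\rho.
\]
In particular, $Q(\kappa t,(1-\kappa)t)\downarrow\rho$ for every
$\kappa\in(0,1)$. Since $0<Q\le Q(0,0)=1$, dominated convergence gives
\[
  \frac1t\int_0^t\frac{Z_sZ_{t-s}}{Z_t}\,\rmd s
  =\int_0^1Q(\kappa t,(1-\kappa)t)\,\rmd\kappa\;\downarrow\;\rho.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:second}}

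Each of the two terms in $V_t$ is of order $t^2$. Rather than expanding them
separately, we combine them into one integral with a nonnegative integrand.
This step is taken from the proof of \cite[Prop.~3.6]{HP}, where it serves to
show the concavity of an approximate ground state energy. We add an upper
bound, which lets us pass to the limit under the integral.

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Translating $\mu$ changes none of $\rho$, $M_t$, $V_t$ and $\mathcal I$, so let
$E=0$. Then $Z$ decreases from $1$ to $\rho$, and Tonelli's theorem gives
$\mathcal I=\int_0^\infty(Z_b-\rho)\,\rmd b$. Writing $M_t^2$ as twice an
integral over $0\le r\le s\le t$, we obtain
\[
  V_t=2\int_0^t\rmd s\int_0^s\rmd r\,C_t(r,s),\qquad
  C_t(r,s)\coloneqq\frac{Z_rZ_{t-s}}{Z_t}
     \Big(Z_{s-r}-\frac{Z_sZ_{t-r}}{Z_t}\Big).
\]
The bracket is nonnegative because $Q(r,s-r)\ge Q(r,t-r)$. It is at most
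$Z_{s-r}-\rho$ because $Z_s\ge\rho$ and $Z_{t-r}\ge Z_t$. The factor in front
of it is at most $1/\rho$. Hence
\begin{equation}\label{eq:bounds}
  0\le C_t(r,s)\le\rho^{-1}(Z_{s-r}-\rho).
\end{equation}
The substitution $r=\kappa t$, $s=\kappa t+b$ yields
\[
  \frac{V_t}{2t}=\int_0^1\rmd\kappa\int_0^\infty\rmd b\;
  \mathbf 1_{\{b\le(1-\kappa)t\}}\,C_t(\kappa t,\kappa t+b).
\]
Fix $\kappa\in(0,1)$ and $b\ge0$, and let $t\to\infty$. Every time argument of
$Z$ in $C_t$ tends to infinity, except for $s-r=b$. The integrand thus
converges to $\rho(Z_b-\rho)$, whose integral is $\rho\,\mathcal I$. By
\eqref{eq:bounds}, dominated convergence applies if $\mathcal I<\infty$, and
Fatou's lemma applies if $\mathcal I=\infty$. Either way,
$V_t/(2t)\to\rho\,\mathcal I$. It remains to divide by $M_t/t$, which tends to
$\rho>0$ by Theorem~\ref{thm:first}.
\end{proof}

\begin{ex}\label{ex:atom}
Let $\mu(\rmd x)=xe^{-x}\,\rmd x$ on $[0,\infty)$. Then $\rho=0$,
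$Z_t=(1+t)^{-2}$ and $\mathcal I=\int_0^\infty Z_b\,\rmd b=1$. Moreover,
$Z_{t-b}/Z_t\to1$ for fixed $b$, and $Z_c/Z_t\le9$ whenever $c\ge t/3$. By
symmetry and dominated convergence,
\begin{align*}
  M_t&=2\int_0^{t/2}Z_b\,\frac{Z_{t-b}}{Z_t}\,\rmd b\longrightarrow2,\\
  V_t+M_t^2&=6\int_{[0,\infty)^2}\mathbf 1_{\{t-a-b\ge\max(a,b)\}}\,
     Z_aZ_b\,\frac{Z_{t-a-b}}{Z_t}\,\rmd a\,\rmd b\longrightarrow6.
\end{align*}
Thus $V_t/(2M_t)\to\frac12\ne\mathcal I$, so \eqref{eq:second} fails for this
measure.
\end{ex}

\section{Application to Rank-One Perturbations}\label{sec:rankone}

In \cite[\S\,3]{HP}, the two formulas are interpreted as first and second order
perturbation theory. We restate Theorems~\ref{thm:first} and~\ref{thm:second}
in that language. Let $H$ be a selfadjoint operator which is bounded from
below, and let $\mu$ be its spectral measure with respect to a unit vector
$\psi$. For $\alpha\in\R$ and $t>0$, put
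\[
  H_\alpha\coloneqq H+\alpha\langle\psi,\cdot\,\rangle\psi,\qquad
  E_{\alpha,t}\coloneqq-\frac1t\log\langle\psi,e^{-tH_\alpha}\psi\rangle.
\]

\begin{cor}
As $t\to\infty$, we have
$\partial_\alpha E_{\alpha,t}|_{\alpha=0}\downarrow\rho$. If $\rho>0$, then
also
\[
  -\partial_\alpha^2E_{\alpha,t}|_{\alpha=0}\longrightarrow2\rho\,\mathcal I
  \qquad\text{in }[0,\infty].
\]
In that case, $\mathcal I$ is finite if and only if this second derivative
stays bounded along some sequence $t_n\to\infty$.
\end{cor}

\begin{proof}
The perturbation is bounded, so for fixed $t$ the Dyson series of
$e^{-tH_\alpha}$ is a norm convergent power series in $\alpha$. Its first three
terms give
\[
  \langle\psi,e^{-tH_\alpha}\psi\rangle
  =Z_t\Big(1-\alpha M_t+\frac{\alpha^2}{2}\big(V_t+M_t^2\big)+O(\alpha^3)\Big).
\]
Taking logarithms, we find $\partial_\alpha E_{\alpha,t}|_{\alpha=0}=M_t/t$ and
$-\partial_\alpha^2E_{\alpha,t}|_{\alpha=0}=V_t/t$. Now apply
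Theorems~\ref{thm:first} and~\ref{thm:second}.
\end{proof}

\end{document}
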